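\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\bl}{bl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Flip distance for odd matchings in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd matching on $n=2m+1$ points in convex position is a set of $m$ pairwise disjoint chords, and a flip replaces one of them by a chord ending at the unmatched point. We prove that it is NP-complete to decide whether two odd matchings are at most a given number of flips apart. This answers a question recorded as open by Dorfer. Hardness holds even for matchings that have the same unmatched point and no common edge.

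We also show that the flip graph has diameter exactly $n-2$. The best previous upper bound was $3n/2-O(1)$. The proof uses a potential function that assigns a weight $0$, $1$, or $2$ to every second point. When the points are colored alternately and only bichromatic chords are allowed, this potential equals the flip distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Background and motivation}

Many families of noncrossing graphs on a convex point set are connected by a local move called a flip. For each family one asks for the diameter of the flip graph and for the complexity of computing distances in it. The best-known case is that of triangulations, whose flip graph is the $1$-skeleton of the associahedron. Sleator, Tarjan, and Thurston found its diameter for large polygons \cite{STT88}, and Pournin extended their formula to all polygons with more than twelve vertices \cite{Pournin14}. The complexity question goes back to Culik and Wood \cite{CW82}. It was settled in 2026 by Dorfer, who proved that the flip distance problem is NP-complete \cite{Dorfer26}.

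The answer depends on the family. In convex position, flip distance is also NP-hard for noncrossing spanning trees \cite{BDKUV26}. It can be computed efficiently for noncrossing perfect matchings, by a theorem of Hernando, Hurtado, and Noy \cite{HHN02}, and for noncrossing spanning paths, by an algorithm of Aichholzer and Dorfer \cite{AD26}.

A flip of a perfect matching must exchange at least two edges. If the number of points is odd, one point stays unmatched, and it becomes possible to exchange a single edge. Aichholzer, Br\"otzner, Perz, and Schnider introduced this flip for \emph{odd matchings}, also called almost-perfect matchings, and proved that the flip graph is connected for every planar point set in general position \cite{ABPS25}. Hamilton paths and cycles in these graphs are studied in \cite{BDKLMS26}, and hardness results for odd matchings of abstract graphs appear in \cite{ABDHPRV25,DorferSTACS}.

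The work closest to ours is that of Aichholzer, Brenner, Dorfer, Hoang, Perz, Rieck, and Verciani \cite{ABDHPRV25}. They proved that the flip distance problem for odd matchings is NP-complete for point sets in general position. For $n$ points in convex position, they showed that the problem is fixed-parameter tractable in the distance, and they computed the distance when the union of the two matchings is crossing-free. They also bounded the diameter above by $3n/2-O(1)$, against the lower bound $n-2$ of \cite{ABPS25}. Thus both basic questions were left unresolved in convex position. The complexity question is stated as open in \cite[Section~2]{Dorfer26}. We answer both.

\subsection{Overview of results}

In \cref{sec:odd-matchings}, we set up the notation. Every chord has exactly one side containing an even number of points, which we call its pocket. No flip can act inside the pocket of an edge that is present. In \cref{lem:two-touches}, we deduce that certain points lose an edge at least twice in every flip sequence. This extends the observation of \cite{ABDHPRV25} that some edges common to both matchings have to be flipped twice.

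In \cref{sec:diameter}, we color the points alternately red and blue, with one more red point than blue. Given a target $M'$ whose edges are all bichromatic, we assign a weight $w_N(q)\in\{0,1,2\}$ to each blue point $q$ of an arbitrary odd matching $N$. In \cref{prop:potential-bound}, we prove that
\[
\dist(N,M')\le\Phi(N):=\sum_{q\text{ blue}}w_N(q).
\]
In \cref{thm:bichromatic}, we show that $\Phi(N)$ is the exact distance in the flip graph of bichromatic odd matchings. Every target is bichromatic for two suitable colorings. By choosing the better one, we prove in \cref{thm:diameter} that the full flip graph has diameter $n-2$.

In \cref{sec:complexity}, we prove our main result, \cref{thm:np-complete}: the flip distance problem for odd matchings in convex position is NP-complete. Given even integers $h_1,\ldots,h_s$, we build a pair of matchings out of $s$ blocks. Each block is a thick bundle of nested edges, and the target matching shifts the $i^{\text{th}}$ bundle by $h_i$ positions. In a short flip sequence, the unmatched point has to travel around the circle many times, visiting some set $S$ of blocks on each trip and leaving a spiral of temporary edges behind it. This spiral can be removed without waste only if
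\[
\sum_{i\in S}h_i\in\{0,2\}.
\]
Short flip sequences therefore encode partitions of the integers $h_i$, which gives a reduction from \textsc{3-Partition}. The idea of thickening a configuration until a leading term dominates the flip distance appears in the blow-ups of \cite{BDKUV26,Dorfer26}. Those proofs reduce from acyclic subsets of a conflict graph, which we do not use. The only outside result needed in our proofs is the strong NP-completeness of \textsc{3-Partition}.

\section{Odd matchings}
\label{sec:odd-matchings}

\subsection{Basic definitions}

Write $[k]=\{1,\ldots,k\}$. Throughout, $P$ is a set of $n=2m+1$ points in convex position. Only their cyclic order matters, so we place them on a circle. A \emph{chord} is a segment joining two points of $P$.

\begin{definition}\label{def:flip}
An \emph{odd matching} on $P$ is a set of $m$ pairwise disjoint chords, called its \emph{edges}. The one point that it leaves uncovered is \emph{isolated}. Let $N$ be an odd matching with isolated point $x$, and let $qr\in N$. If the chord $xq$ crosses no edge of $N$, then
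\[
N'=(N\setminus\{qr\})\cup\{xq\}
\]
is an odd matching with isolated point $r$. We call this operation the \emph{flip} $(x,q,r)$. Its \emph{pivot} is $q$, it \emph{frees} $r$, and it \emph{touches} the two points $q$ and $r$.
\end{definition}

The flip $(r,q,x)$ undoes $(x,q,r)$. The \emph{flip graph} has the odd matchings on $P$ as vertices and the flips as edges, and $\dist(M,M')$ denotes distance in this graph. A flip touches exactly the endpoints of the edge that it deletes. In particular, a sequence of $L$ flips makes $2L$ touches in total.

\begin{definition}\label{def:pocket}
The endpoints of a chord $e$ divide the circle into two open arcs. Since $n-2$ is odd, exactly one of these arcs contains an even number of points of $P$. We call it the \emph{pocket} of $e$. If the pocket runs clockwise from $u$ to $v$, and $e=uv$ is an edge of $N$, we say that $u$ \emph{opens} and $v$ \emph{closes} in $N$. Opening and closing are the two possible \emph{types} of a matched point.
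\end{definition}

If $e$ is an edge of $N$, then the matched points on each of its two arcs are matched among themselves. Hence the pocket of $e$ is the arc that does not contain the isolated point. Reading the types clockwise from the isolated point gives a balanced bracket word, and this word determines the edges.

\begin{example}\label{ex:pocket}
Label five points $0,\ldots,4$ clockwise, and let $N=\{14,23\}$. The pocket of $14$ contains $2$ and $3$, and the pocket of $23$ contains no point. Thus $1$ and $2$ open, while $3$ and $4$ close. The available flips are $(0,1,4)$ and $(0,4,1)$.
\end{example}

\begin{lemma}\label{lem:flip-basic}
Suppose that the flip $(x,q,r)$ transforms $N$ into $N'$.
\begin{enumerate}
\item None of $x,q,r$ lies in the pocket of an edge of $N\cup N'$.
\item The pivot $q$ has different types in $N$ and $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in N$. The isolated point $x$ is not in the pocket of $e$. Neither is $q$, because $xq$ does not cross $e$. If $e=qr$, then $r$ is an endpoint of $e$. Otherwise $qr$ is disjoint from $e$, so $r$ lies on the same arc as $q$. This proves (1) for $e\in N$, and the reverse flip proves it for $e\in N'$.

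For (2), we may assume by reflection that $x,q,r$ occur in clockwise order. The pocket of $qr$ avoids $x$, so it begins at $q$. The pocket of $xq$ avoids $r$, so it ends at $q$.
\end{proof}

The next lemma lets us ignore edges that are already in place.

\begin{lemma}\label{lem:restriction}
Let $E$ be a set of common edges of two odd matchings $N$ and $N'$, and let $Y$ be the set of points not covered by $E$. Suppose that no point of $Y$ lies in the pocket of an edge of $E$. Then $\dist(N,N')$ is at most the flip distance between $N\setminus E$ and $N'\setminus E$, regarded as odd matchings on $Y$.
\end{lemma}

\begin{proof}
No chord between points of $Y$ meets an edge of $E$. Hence every flip on $Y$ remains valid when $E$ is added.
\end{proof}

\subsection{Points that are touched twice}

Our lower bounds are obtained by counting touches. A point that is matched in $M$ and has a different partner in $M'$ is touched at least once in every flip sequence from $M$ to $M'$. The following criterion forces a second touch.

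\begin{lemma}\label{lem:two-touches}
Consider a flip sequence from $M$ to $M'$. Let $v$ be an endpoint of $e\in M$ and of $e'\in M'$, where possibly $e=e'$. If the sequence touches a point $u$ lying in the pockets of both $e$ and $e'$, then it touches $v$ at least twice.
\end{lemma}

\begin{proof}
If $v$ is never touched, then $e$ is always present. Suppose that $v$ is touched only by the $t^{\text{th}}$ flip. Then $e$ is present before each of the first $t$ flips. The point $v$ receives a new edge in flip $t$ if it is the pivot, and in flip $t+1$ if it is freed. This edge is never deleted, so it is $e'$. Thus $e'$ is present after each flip from the $(t+1)^{\text{st}}$ on. In both cases, \cref{lem:flip-basic}(1) shows that $u$ is never touched.
\end{proof}

\section{Bichromatic matchings and the diameter}
\label{sec:diameter}

In this section we construct short flip sequences. We first define a potential function and show that some flip always lowers it. We then prove that the potential is the exact distance among bichromatic matchings, and we use it to determine the diameter of the full flip graph.

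\subsection{A potential function}

Label the points $0,1,\ldots,2m$ in clockwise order, starting anywhere. Color the even points red and the odd points blue. There are $m$ blue points. For $i<j$, the pocket of a bichromatic chord $ij$ is the arc from $i$ to $j$ through the intermediate labels, so $i$ opens and $j$ closes. The pocket of a monochromatic chord is the other arc. An odd matching is \emph{bichromatic} if all of its edges are. Its isolated point is then red.

Fix a bichromatic odd matching $M'$. The first notion below corresponds to the good happy edges of \cite{ABDHPRV25}.

\begin{definition}\label{def:potential}
Let $N$ be any odd matching. An edge $e\in N$ is \emph{settled} if $e$ and all edges of $N$ with endpoints in its pocket belong to $M'$. A point is \emph{settled} if it is an endpoint of a settled edge. A point is \emph{reversed} if it is matched in both $N$ and $M'$, with different types. For a blue point $q$, set
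\[
w_N(q)=
\begin{cases}
0, & \text{if $q$ is settled},\\
1, & \text{if $q$ is reversed and its edge in $N$ is bichromatic},\\
2, & \text{otherwise}.
\end{cases}
\]
The \emph{potential} of $N$ is $\Phi(N)=\sum_{q\text{ blue}}w_N(q)$.
\end{definition}

Note that a settled edge is bichromatic and that every point in its pocket is settled. An isolated blue point has weight $2$, as does a blue endpoint of a monochromatic edge.

\begin{lemma}\label{lem:descent}
If $N\ne M'$, then some flip transforms $N$ into an odd matching $N'$ with $\Phi(N')<\Phi(N)$. If $N$ is bichromatic, then $N'$ can be chosen bichromatic.
\end{lemma}

\begin{proof}
Let $x$ be the isolated point of $N$. We will choose a flip $(x,q,r)$ that deletes an unsettled edge. Settled edges then stay settled, so no weight can increase at a point other than $x$, $q$, or $r$.

Suppose first that $x$ is blue. The number of labels smaller than $x$ is odd, so $N$ has an edge $ij$ with $i<x<j$. Choose one with $j-i$ minimal. The points strictly between $i$ and $x$ are matched among themselves, and so are those strictly between $x$ and $j$. Hence $i$ and $j$ are red, the edge $ij$ is unsettled, and both $(x,i,j)$ and $(x,j,i)$ are flips. Each gives $x$ a bichromatic edge. The point $x$ closes after the first flip and opens after the second. One of the two therefore makes $x$ reversed and lowers its weight from $2$ to $1$.

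Now suppose that $x$ is red. Let $q^+$ be the smallest unsettled point greater than $x$, and let $q^-$ be the largest unsettled point less than $x$, whenever these exist. At least one of them exists because $N\ne M'$. The points strictly between $x$ and $q^+$ are settled. They are matched among themselves, in $N$ and in $M'$, because the pocket of a settled edge contains neither $x$ nor $q^+$. It follows that $q^+$ is blue and that $xq^+$ crosses no edge of $N$. Moreover, $q^+$ opens in $N$, since otherwise the pocket of its edge would contain $x$. In the same way, $q^-$ is blue, $xq^-$ crosses no edge of $N$, and $q^-$ closes in $N$.

We will use one of $q^+,q^-$ as the pivot. The new edge is then bichromatic. The freed point is either red, or it is a blue endpoint of a monochromatic edge and has weight $2$ both before and after the flip. So it suffices to lower the weight of the pivot.

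If $q^+$ exists and opens in $M'$, then it has weight $2$. The flip with pivot $q^+$ changes its type and lowers its weight to $1$. The same applies if $q^-$ exists and closes in $M'$.

Assume that neither of these cases occurs. We claim that $xq^+$ or $xq^-$ is an edge of $M'$. By symmetry, we may suppose that $q^+$ exists. It closes in $M'$, so its partner $u$ in $M'$ satisfies $u\le x$. If $u=x$, the claim holds. Otherwise $x$ lies in the pocket of $uq^+\in M'$, so $x$ has a partner $y$ in $M'$ with $u<y<q^+$. The point $y$ is unsettled, so $q^-$ exists and $y\le q^-$. By assumption $q^-$ opens in $M'$, so its partner in $M'$ is at least $x$. Since $M'$ is noncrossing, this forces $y=q^-$, which proves the claim. The flip that inserts this edge of $M'$ makes it settled, and so lowers the weight of its pivot to $0$.

If $N$ is bichromatic, then $x$ is red and the inserted edge is bichromatic. This proves the last assertion.
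\end{proof}

\begin{proposition}\label{prop:potential-bound}
If $M'$ is bichromatic, then $\dist(N,M')\le\Phi(N)\le 2m$ for every odd matching $N$.
\end{proposition}

\begin{proof}
The potential is an integer between $0$ and $2m$. Apply \cref{lem:descent} repeatedly.
\end{proof}

\subsection{The bichromatic flip distance}

The bichromatic odd matchings induce a subgraph of the flip graph. In this subgraph the preceding bound is exact.

\begin{theorem}\label{thm:bichromatic}
Let $M$ and $M'$ be bichromatic odd matchings. The shortest flip sequence from $M$ to $M'$ through bichromatic odd matchings has length $\Phi(M)$.
\end{theorem}

\begin{proof}
\Cref{lem:descent} gives such a sequence of length at most $\Phi(M)$. Conversely, in any such sequence the isolated point is always red. Hence every pivot is blue and every freed point is red. It is enough to show that each blue point $q$ is a pivot at least $w_M(q)$ times.

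By \cref{lem:flip-basic}(2), the type of $q$ changes exactly when $q$ is a pivot. If $q$ is reversed, it is therefore a pivot at least once. If $q$ is not reversed, it is a pivot an even number of times. Suppose that this number is zero. Then the edge of $q$ is always present, so no point in its pocket is touched, by \cref{lem:flip-basic}(1). Thus $q$ is settled and $w_M(q)=0$.
\end{proof}

\begin{example}\label{ex:bichromatic}
Let $M=\{14,23\}$ and $M'=\{03,12\}$. The point $1$ opens in both matchings and the point $3$ closes in both, so $\Phi(M)=4$. The flips
\[
(0,1,4),\quad(4,3,2),\quad(2,1,0),\quad(0,3,4)
\]
form a shortest bichromatic sequence. In the full flip graph there is a shorter one, namely $(0,4,1)$, $(1,2,3)$, $(3,0,4)$, which uses the monochromatic chord $04$.
\end{example}

\subsection{The diameter}

If the isolated point of $M'$ has label $0$ or $2m$, then $M'$ is bichromatic. Hence \cref{prop:potential-bound} already bounds the diameter by $n-1$. To save one more flip we need a suitable reversed point. The property of being reversed does not depend on the labeling.

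\begin{lemma}\label{lem:reversed-count}
Let $M\ne M'$ be odd matchings with isolated points $p$ and $p'$. Let $\alpha$ be the number of edges of $M'$ whose pocket contains $p$, and let $\beta$ be the number of edges of $M$ whose pocket contains $p'$. Then at least $\alpha+\beta+1$ points have one type in $M$ and the other type in $M'$.
\end{lemma}

\begin{proof}
If $p=p'$, then $\alpha=\beta=0$, and the two bracket words differ somewhere. Suppose that $p\ne p'$. For a gap $g$ between consecutive points, let $D(g)$ be the number of pockets of $M$ containing $g$ minus the number of pockets of $M'$ containing $g$. When we move across a point other than $p$ and $p'$, the value of $D$ changes by $\pm2$ if the point has different types in $M$ and $M'$, and does not change otherwise.

On the two gaps next to $p$, the values of $D$ are $-\alpha$ and $-\alpha-1$. On the two gaps next to $p'$, they are $\beta$ and $\beta+1$. Along the two arcs from $p$ to $p'$, the net increases of $D$ therefore add up to $2\alpha+2\beta+2$.
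\end{proof}

The lower bound in the next theorem is due to \cite{ABPS25}. We include a short proof of it.

\begin{theorem}\label{thm:diameter}
For every odd $n\ge3$, the flip graph of odd matchings on $n$ points in convex position has diameter $n-2$.
\end{theorem}

\begin{proof}
Let $M\ne M'$, and use the notation of \cref{lem:reversed-count}. After exchanging $M$ and $M'$ if necessary, we have $\alpha\ge\beta$. There are then more than $2\beta$ reversed points. So some reversed point $v$ lies on an edge $e\in M$ whose pocket does not contain $p'$.

Consider the two labelings in which $p'$ has label $0$ or $2m$. The matching $M'$ is bichromatic in both, and $v$ is blue in one of them. Use this labeling. If both endpoints of $e$ were blue, then the pocket of $e$ would contain $0$ and $2m$, and hence $p'$. So $e$ is bichromatic and $w_M(v)=1$. By \cref{prop:potential-bound}, $\dist(M,M')\le 2m-1=n-2$.

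The lower bound is clear for $m=1$. For $m\ge2$, let $M$ join $i$ to $2m+1-i$ for each $i\in[m]$. Obtain $M'$ by replacing the two innermost edges with the edges $\{m-1,m\}$ and $\{m+1,m+2\}$. Any flip sequence from $M$ to $M'$ touches these four points. It also touches $0$, which is matched after the first flip and isolated at the end. By \cref{lem:two-touches} with $u=m$, it touches each of the other $2m-4$ points at least twice. Its length $L$ thus satisfies $2L\ge4m-3$, so $L\ge2m-1$.
\end{proof}

\section{The complexity of flip distance}
\label{sec:complexity}

We now turn to distances in the full flip graph. We associate a pair of odd matchings with any list of even integers. We then show that a suitable partition of the list gives a short flip sequence, and that a short flip sequence gives a partition. The reduction from \textsc{3-Partition} follows.

\subsection{The construction}

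Let $h_1,\ldots,h_s$ be even integers, and write $h(S)=\sum_{i\in S}h_i$ for $S\subseteq[s]$. Set
\[
H=2+\sum_{i=1}^s|h_i|,\qquad K=800s^2H^2,\qquad \Lambda=4sK+6sH.
\]

\begin{definition}\label{def:construction}
The point set consists of a point $p$, followed in clockwise order by \emph{blocks} $1,\ldots,s$. Block $i$ consists of the $6K$ points
\[
z_{i,1},a_{i,1},b_{i,1},c_{i,1},d_{i,1},\quad\ldots,\quad z_{i,K},a_{i,K},b_{i,K},c_{i,K},d_{i,K},\quad y_{i,K},\ldots,y_{i,2},y_{i,1},
\]
in clockwise order. The six points with subscript $(i,k)$ form the \emph{lane} $(i,k)$, and $k$ is its \emph{depth}.

The matching $M$ has the edges $z_{i,k}c_{i,k}$, $a_{i,k}b_{i,k}$, and $d_{i,k}y_{i,k}$ for every lane. The matching $M'$ has the edges $b_{i,k}c_{i,k}$ and $a_{i,k}d_{i,k}$ for every lane, and the \emph{long edges}
\[
z_{i,k}\,y_{i,k-h_i}\qquad\text{whenever } k,\,k-h_i\in[K].
\]
In block $i$, this leaves uncovered $|h_i|$ points $z_{i,k}$ of consecutive depths and $|h_i|$ points $y_{i,k}$ of consecutive depths. In $M'$, we match each of these two sets in consecutive pairs.
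\end{definition}

Both $M$ and $M'$ are noncrossing and leave $p$ isolated, and they have no common edge. The pocket of each of their edges lies within one block.

\begin{example}\label{ex:block}
\Cref{fig:block} shows a block with $h_i=2$, drawn with only three lanes. The only long edge is $z_3y_1$. The edges $z_1z_2$ and $y_3y_2$ cover the remaining points.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.72cm,y=0.72cm]
\foreach \i/\j in {1/4,2/3,5/18,6/9,7/8,10/17,11/14,12/13,15/16}
  \draw[thick] (\i,0.3) arc[start angle=180,end angle=0,
     x radius={(\j-\i)/2},y radius={0.2+(\j-\i)/7}];
\foreach \i/\j in {3/4,2/5,8/9,7/10,13/14,12/15,11/18,1/6,16/17}
  \draw[thick,dashed] (\i,-0.3) arc[start angle=180,end angle=360,
     x radius={(\j-\i)/2},y radius={0.2+(\j-\i)/6}];
\foreach \i/\t in {0/p,1/z_1,2/a_1,3/b_1,4/c_1,5/d_1,6/z_2,7/a_2,8/b_2,9/c_2,
  10/d_2,11/z_3,12/a_3,13/b_3,14/c_3,15/d_3,16/y_3,17/y_2,18/y_1}
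  \node at (\i,0) {\small$\t$};
\end{tikzpicture}
\caption{The point $p$ and one block, with $M$ above and $M'$ below.}
\label{fig:block}
\end{figure}

\subsection{Short flip sequences from partitions}

The sequence below spends three flips per lane to create a spiral of temporary edges, and about one flip per lane to remove it.

\begin{proposition}\label{prop:completeness}
If $[s]$ can be partitioned into sets $S$ with $h(S)=2$, then $\dist(M,M')\le\Lambda$.
\end{proposition}

\begin{proof}
We treat the parts one at a time, and $p$ is isolated again after each part. By \cref{lem:restriction}, we may ignore the blocks outside the current part. Renumber the blocks of this part as $1,\ldots,u$ in clockwise order, so that $h_1+\cdots+h_u=2$. It suffices to transform them using at most $4uK+6uH$ flips. We write $y_{u,0}=p$ and $z_{u+1,k}=z_{1,k+1}$.

Process the lanes in the order
\[
(1,1),\ldots,(u,1),\quad(1,2),\ldots,(u,2),\quad\ldots,\quad(1,K),\ldots,(u,K).
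\]
For lane $(i,k)$, perform the three flips with pivots $z_{i,k}$, $b_{i,k}$, and $d_{i,k}$. They free $c_{i,k}$, $a_{i,k}$, and $y_{i,k}$, in that order. The first of them inserts $y_{i-1,k}z_{i,k}$ if $i>1$, and $y_{u,k-1}z_{1,k}$ if $i=1$. This is a valid flip, because the points on the clockwise arc from the isolated point to $z_{i,k}$ have already been matched among themselves. The other two flips insert $b_{i,k}c_{i,k}$ and $a_{i,k}d_{i,k}$, and they are clearly valid.

After these $3uK$ flips, all points $a,b,c,d$ have their final partners. We discard them by \cref{lem:restriction}. On the remaining points, the current matching $F$ leaves $y_{u,K}$ isolated and consists of the edges
\[
f_{i,k}=y_{i,k}z_{i+1,k},
\]
where $1\le k\le K$ for $i<u$, and $0\le k\le K-1$ for $i=u$.

For $H\le j\le K-H$ and $0\le i\le u$, put $j_i=j-h_1-\cdots-h_i$. Then $j_0=j$, $j_u=j-2$, and $|j_i-j|\le H-2$. For $i\in[u]$, let
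\[
I_i(j)=\{z_{i,k}:k>j_{i-1}\}\cup\{y_{i,k}:k>j_i\}.
\]
This is a set of consecutive points. We claim that $M'$ matches it to itself. Since $j_i=j_{i-1}-h_i$, each long edge of block $i$ has both or neither of its endpoints in $I_i(j)$. Since $j_{i-1}$ and $j_i$ both lie in $[K]$, the leftover points of depth at most $|h_i|$ are outside $I_i(j)$, and the leftover points of depth greater than $K-|h_i|$ are inside it. This proves the claim.

Let $N_j$ consist of the edges $f_{i,k}$ with $k\le j_i$, together with the edges of $M'$ inside the sets $I_i(j)$. These edges cover every point except $z_{1,j}$. For each $i$, the edges $f_{i,k}$ with $k\le j_i$ are nested and cover a set of consecutive points. Hence $N_j$ is an odd matching.

Let $j>H$. Starting from $N_j$, perform the flips with pivots $y_{1,j_1},\ldots,y_{u,j_u}$. Before the $i^{\text{th}}$ of them, the isolated point is $z_{i,j_{i-1}}$. The flip inserts the long edge $z_{i,j_{i-1}}y_{i,j_i}$, which encloses exactly $I_i(j)$. It deletes $f_{i,j_i}$ and frees $z_{i+1,j_i}$. The last point freed is $z_{u+1,j-2}=z_{1,j-1}$, and the result is $N_{j-1}$. Therefore
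\[
\dist(N_{K-H},N_H)\le u(K-2H).
\]

It remains to connect the two ends. The matchings $F$ and $N_{K-H}$ share the edges $f_{i,k}$ of $N_{K-H}$. The matchings $N_H$ and $M'$ share the edges inside the sets $I_i(H)$. In each case, the shared edges leave at most $1+2u(2H-2)\le4uH$ points uncovered, and none of these points lies in the pocket of a shared edge. By \cref{lem:restriction,thm:diameter}, each of the two connections takes at most $4uH$ flips. The total is at most
\[
3uK+u(K-2H)+8uH=4uK+6uH.\qedhere
\]
\end{proof}

\subsection{Partitions from short flip sequences}

Throughout this subsection, fix a flip sequence from $M$ to $M'$ of length at most $\Lambda$, and number its flips $1,2,\ldots$. For a lane $\ell$, we write $\bl(\ell)$ for its block and $z(\ell),a(\ell),\ldots,y(\ell)$ for its points. We first show that almost every lane is handled as in the preceding proof.

Call a lane \emph{central} if its depth $k$ satisfies $H<k\le K-H$. In a central lane $(i,k)$, both $z_{i,k}$ and $y_{i,k}$ lie on long edges of $M'$. Every point other than $p$ changes its partner, and so is touched. The point $a_{i,k}$ lies in the pockets of both edges of $M\cup M'$ at $z_{i,k}$. The point $y_{i,k+1}$ lies in the pockets of both edges of $M\cup M'$ at $y_{i,k}$. By \cref{lem:two-touches}, each of $z_{i,k}$ and $y_{i,k}$ is touched at least twice. Thus a central lane receives at least eight touches.

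\begin{definition}\label{def:tight}
A lane is \emph{tight} if it is central and receives exactly eight touches. Equivalently, it is central, its points $a,b,c,d$ are touched once each, and its points $z,y$ are touched twice each. A point is \emph{loose} if it does not belong to a tight lane.
\end{definition}

\begin{lemma}\label{lem:few-loose}
At most $30sH$ lanes are not tight, and the loose points receive at most $252sH$ touches in total.
\end{lemma}

\begin{proof}
There are at most $2\Lambda$ touches. Hence at most $2\Lambda-8s(K-2H)=28sH$ central lanes are not tight. There are $2sH$ lanes that are not central, which gives the first bound. The loose points therefore receive at most $2\Lambda-8(sK-30sH)=252sH$ touches.
\end{proof}

\begin{lemma}\label{lem:execution}
For each tight lane $\ell$, there is a number $\sigma=\sigma(\ell)$ such that flips $\sigma$, $\sigma+1$, and $\sigma+2$ are
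\[
(x,z(\ell),c(\ell)),\qquad(c(\ell),b(\ell),a(\ell)),\qquad(a(\ell),d(\ell),y(\ell)),
\]
for some point $x$. They are the first flips to touch these six points. If the pivot of flip $\sigma+3$ belongs to a tight lane $\ell'$, then this pivot is $z(\ell')$ and $\sigma(\ell')=\sigma+3$.
\end{lemma}

\begin{proof}
We omit $\ell$ from the notation. The point $c$ closes in both $M$ and $M'$, and it is touched only once. By \cref{lem:flip-basic}(2), it is not the pivot of the flip $\sigma$ that touches it. So this flip deletes the original edge $zc$ and frees $c$.

Flip $\sigma+1$ inserts an edge at $c$ that is never deleted, so this edge is $bc$. This is the only touch of $b$, so the flip deletes the original edge $ab$ and frees $a$. For the same reason, flip $\sigma+2$ inserts $ad$, deletes the original edge $dy$, and frees $y$. The three deleted edges have been present from the start, so their endpoints were not touched earlier.

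Since $y$ is matched in $M'$, there is a flip $\sigma+3$. It inserts an edge $yq$, where $q$ is its pivot. The second touch of $y$ deletes this edge and touches $q$ again. Suppose that $q$ belongs to a tight lane $\ell'$. Then $q$ is $z(\ell')$ or $y(\ell')$, and flip $\sigma+3$ is its first touch. The first touch of $y(\ell')$ frees that point, so $q=z(\ell')$.
\end{proof}

We call these three flips the \emph{execution} of $\ell$. They delete only edges of $M$, and they touch only points of $\ell$. In the situation of the last sentence of \cref{lem:execution}, we write $\nxt(\ell)=\ell'$ and call
\[
f(\ell)=y(\ell)\,z(\ell')
\]
the \emph{link} of $\ell$. A link is not an edge of $M$. The flip that deletes it is the second and last touch of both its endpoints.

The point $z(\ell')$ opens in $M$, so it closes after its first touch. Hence the pocket of $f(\ell)$ is the clockwise arc from $y(\ell)$ to $z(\ell')$. This arc contains every block strictly between $\bl(\ell)$ and $\bl(\ell')$ in the clockwise cyclic order. If $\bl(\ell)=\bl(\ell')$, it contains all the other blocks.

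\begin{definition}\label{def:stretch}
A \emph{run} is a maximal sequence $\ell_1,\ell_2,\ldots$ of tight lanes with $\ell_{t+1}=\nxt(\ell_t)$. For each position $t$ in a run, let $S_t$ be the set of blocks of the lanes at positions $t,t+1,\ldots$. A \emph{stretch} is a maximal segment of a run on which $S_t$ is constant, and this constant set is its \emph{support}. A stretch is \emph{long} if it contains at least $2H+2$ lanes of some block.
\end{definition}

Every tight lane lies in exactly one stretch. The executions of the lanes in a stretch form an interval of consecutive flips, and different stretches give disjoint intervals.

\begin{lemma}\label{lem:stretches}
The following statements hold.
\begin{enumerate}
\item The tight lanes of each block are executed in order of increasing depth.
\item A stretch with support $S$ visits the blocks of $S$ in clockwise cyclic order, skipping none. Between successive visits to the same block, the depth increases by exactly $1$.
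\item Every block belongs to the support of a long stretch.
\end{enumerate}
\end{lemma}

\begin{proof}
The pocket of $d_{i,k}y_{i,k}\in M$ contains all deeper lanes of block $i$. By \cref{lem:flip-basic}(1), they are not touched until this edge has been deleted. This proves (1).

Consider consecutive lanes $\ell_t,\ell_{t+1}$ of a run. The link $f(\ell_t)$ is present for the rest of the run, because executions delete only edges of $M$. So no block in its pocket is visited later in the run. It follows that $\bl(\ell_{t+1})$ is the cyclic successor of $\bl(\ell_t)$ in $S_t$.

Now suppose that $(i,k)$ and $(i,k')$ are successive visits to block $i$ in a run. Then $k'>k$ by (1). If $k'>k+1$, then lane $(i,k+1)$ is not touched before the execution of $(i,k)$, and it is not touched during the run. So $d_{i,k+1}y_{i,k+1}$ is present when $(i,k')$ is executed. Its pocket contains that lane, a contradiction. This proves (2).

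The execution of the last lane of each run is followed by a flip with a loose pivot. By \cref{lem:few-loose}, there are at most $252sH$ runs. The sets $S_t$ are nonempty and weakly decreasing along a run, so each run has at most $s$ stretches. If no stretch contained $2H+2$ lanes of block $i$, then the number of lanes in this block would be at most
\[
30sH+252s^2H(2H+1)\le 786s^2H^2<K.
\]
This contradiction proves (3).
\end{proof}

We next study how the links of a long stretch are deleted. This is where the integers $h_i$ enter.

\begin{lemma}\label{lem:shift}
Consider a long stretch with support $S$, and let $u=|S|$.
\begin{enumerate}
\item We have $h(S)\in\{0,2\}$.
\item For each $i\in S$, there are $u$ links, each joining two lanes of the stretch, with the following properties. They are deleted in $u$ consecutive flips, their pockets together contain every block outside $S$, and one of them is the link of a lane in block $i$.
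\end{enumerate}
\end{lemma}

\begin{proof}
Write the stretch as $\ell_0,\ldots,\ell_T$. By \cref{lem:stretches}(2), the lane $\ell_{t+u}$ lies in the same block as $\ell_t$, and its depth is one greater. Since the stretch is long, $T\ge(2H+1)u$.

For $0\le t<T$, let $\tau(t)$ be the number of the flip that deletes $f(\ell_t)=y(\ell_t)z(\ell_{t+1})$. Put $\varepsilon(t)=1$ if the pivot of this flip is $y(\ell_t)$, and $\varepsilon(t)=-1$ if it is $z(\ell_{t+1})$. Finally, define
\[
\varphi(t)=t+1-u\,h_{\bl(\ell_{t+1})}.
\]

We claim that if $0\le t<T$ and $0\le\varphi(t)<T$, then
\begin{equation}\label{eq:consecutive}
\tau(\varphi(t))=\tau(t)+\varepsilon(t)
\qquad\text{and}\qquad
\varepsilon(\varphi(t))=\varepsilon(t).
\end{equation}
Indeed, $z=z(\ell_{t+1})$ and $y=y(\ell_{\varphi(t)})$ are joined by a long edge of $M'$. Their last touches are flips $\tau(t)$ and $\tau(\varphi(t))$, respectively. Let $\theta$ be the last flip that inserts $zy$. One endpoint is the pivot of flip $\theta$, and the other is freed by flip $\theta-1$. Neither is touched afterwards. If $y$ is the pivot, then $\tau(\varphi(t))=\theta$ and $\tau(t)=\theta-1$, and both signs are $1$. If $z$ is the pivot, then $\tau(t)=\theta$ and $\tau(\varphi(t))=\theta-1$, and both signs are $-1$. This proves \eqref{eq:consecutive}.

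We also have
\begin{equation}\label{eq:nested}
\tau(t+u)<\tau(t)\qquad\text{whenever } 0\le t<t+u<T.
\end{equation}
To see this, note that $f(\ell_{t+u})$ is inserted while $f(\ell_t)$ is still present, and that its pocket contains $y(\ell_t)$. By \cref{lem:flip-basic}(1), it must be deleted before $y(\ell_t)$ is touched again.

Fix $t$ with $uH\le t<uH+u$. Each application of $\varphi$ adds $1$ modulo $u$. So the first $u$ applications use each $h_i$ with $i\in S$ exactly once. For $0\le j\le u$, we thus have
\[
\varphi^j(t)\equiv t+j\pmod u
\qquad\text{and}\qquad
|\varphi^j(t)-t|\le uH.
\]
In particular, all these iterates lie between $0$ and $T-1$. Moreover,
\[
\varphi^u(t)=t+u\Delta,\qquad\text{where }\Delta=1-h(S).
\]
By \eqref{eq:consecutive}, the numbers $\tau(t),\tau(\varphi(t)),\ldots,\tau(\varphi^u(t))$ are consecutive integers, in increasing or decreasing order.

The integer $\Delta$ is odd. Suppose that $|\Delta|\ge3$. Then some $t^*\equiv t\pmod u$ lies strictly between $t$ and $\varphi^u(t)$. By \eqref{eq:nested}, $\tau(t^*)$ lies strictly between $\tau(t)$ and $\tau(\varphi^u(t))$. A flip deletes only one link, so $t^*=\varphi^j(t)$ for some $j$ with $0<j<u$. This is impossible modulo $u$. Hence $\Delta=\pm1$, which proves (1).

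For (2), choose $t$ in the same range with $\bl(\ell_t)=i$, and take the links of the lanes $\ell_{\varphi^j(t)}$ for $0\le j<u$. They are deleted in consecutive flips. They include one link from each block of $S$ to its cyclic successor in $S$, so their pockets together contain every other block.
\end{proof}

\begin{lemma}\label{lem:laminar}
The supports of any two long stretches are either disjoint or nested.
\end{lemma}

\begin{proof}
Let $S$ be the support of the earlier stretch and $S'$ the support of the later one. Suppose that $i\in S\cap S'$. Take the $u$ links given by \cref{lem:shift}(2) for the earlier stretch and this $i$. Let $f(\ell)$ be the one with $\bl(\ell)=i$, and suppose that it is deleted by flip $\tau$. Let $\ell'$ be a lane of block $i$ in the later stretch.

By \cref{lem:stretches}(1), the lane $\ell'$ is deeper than $\ell$. So $y(\ell')$ lies in the pocket of the long edge of $M'$ at $y(\ell)$. Flip $\tau$ is the last touch of $y(\ell)$, so this edge is present after each flip from $\tau+1$ on. Thus $y(\ell')$ is not touched after flip $\tau$. It is not touched by flip $\tau$ either. Hence $\ell'$ is executed before flip $\tau$.

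The $u$ links are deleted in an interval of flips that contains $\tau$. This interval is disjoint from the interval of the later stretch, because executions do not delete links. It therefore comes after the whole of the later stretch. The links were inserted during the earlier stretch, so they are present throughout the later one. Their pockets contain every block outside $S$, and \cref{lem:flip-basic}(1) gives $S'\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:soundness}
If $\dist(M,M')\le\Lambda$, then $[s]$ can be partitioned into sets $S$ with $h(S)\in\{0,2\}$.
\end{proposition}

\begin{proof}
By \cref{lem:stretches}(3) and \cref{lem:laminar}, the inclusion-maximal supports of long stretches partition $[s]$. Now apply \cref{lem:shift}(1).
\end{proof}

\subsection{NP-completeness}

An instance of \textsc{3-Partition} consists of positive integers $B$ and $g_1,\ldots,g_{3\nu}$ with $B/4<g_i<B/2$ and $g_1+\cdots+g_{3\nu}=\nu B$. The question is whether $[3\nu]$ can be partitioned into $\nu$ sets, on each of which the $g_i$ sum to $B$. This problem is NP-complete even when the integers are written in unary \cite[Problem~SP15]{GJ79}.

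\begin{theorem}\label{thm:np-complete}
Given two odd matchings $M,M'$ on a set of points in convex position and an integer $\Lambda$, it is NP-complete to decide whether $\dist(M,M')\le\Lambda$. This remains true when $M$ and $M'$ have the same isolated point and no common edge.
\end{theorem}

\begin{proof}
By \cref{thm:diameter}, a shortest flip sequence has fewer than $n$ flips, so the problem is in NP.

Given an instance of \textsc{3-Partition} in unary, let $s=4\nu$ and set
\[
h_i=
\begin{cases}
2(\nu+1)g_i, & 1\le i\le3\nu,\\
2-2(\nu+1)B, & 3\nu<i\le4\nu.
\end{cases}
\]
Construct $M$, $M'$, and $\Lambda$ as in \cref{def:construction}. There are $6sK+1$ points, so this takes polynomial time.

Let $S\subseteq[s]$ contain exactly $j$ indices greater than $3\nu$, and let $G$ be the sum of the $g_i$ over its other indices. Then
\[
\frac{h(S)}2=j+(\nu+1)(G-jB),\qquad 0\le j\le\nu.
\]
Reducing modulo $\nu+1$, we see that $h(S)=0$ only if $S$ is empty, and that $h(S)=2$ if and only if $j=1$ and $G=B$.

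If the instance has a solution, then adding one index greater than $3\nu$ to each part gives a partition of $[s]$ into sets with $h(S)=2$. By \cref{prop:completeness}, $\dist(M,M')\le\Lambda$. Conversely, if $\dist(M,M')\le\Lambda$, then \cref{prop:soundness} gives a partition of $[s]$ into nonempty sets with $h(S)\in\{0,2\}$. Each part then has $j=1$ and $G=B$, so the instance has a solution.
\end{proof}

\begin{remark}
By \cref{thm:bichromatic}, distances are easy to compute when only bichromatic chords are allowed. The two matchings in \cref{def:construction} are both bichromatic if $p$ has label $0$. The hardness therefore comes entirely from the option of using monochromatic chords along the way, such as the links $y_{u,k}z_{1,k+1}$ whose pockets contain $p$.
\end{remark}

Our reduction does not give a constant-factor gap between the two cases, so it says nothing about hardness of approximation. We do not know whether flip distance for odd matchings in convex position admits a polynomial-time approximation scheme.

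\end{document}
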